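\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A local estimate for the sectional curvature]{A sharp local estimate for the sectional curvature of submanifolds in a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C40, 53C42}
\keywords{Omori-Yau maximum principle, cylindrically bounded submanifolds, complete bounded surfaces.}

\begin{abstract}
We prove that the Jorge-Koutroufiotis estimate for a complete $m$-submanifold of a cylinder $B_N(r)\times Q^\ell\subset N^{n-\ell}\times Q^\ell$, $n+\ell\le 2m-1$, already holds on the part of the submanifold lying over a single ball of $Q$, and we find the optimal radius of that ball. Properness and the decay of the scalar curvature are replaced by one weaker hypothesis, which is local in the ambient space. In Euclidean space, when also $2(n-m)\ge m-\ell$, we determine the exact decay that the estimate requires: for nondecreasing $G$, the bound $s_M\ge -G^2(\varrho_M)$ implies the estimate if and only if $\int^{\infty}1/G=+\infty$. In the same range, stochastic completeness does not imply it.
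\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold that is immersed with low codimension in a small region must be positively curved somewhere, relative to the ambient space. For compact manifolds this principle goes back to Tompkins, Chern-Kuiper and Otsuki. Jorge and Koutroufiotis \cite{JK} gave it a sharp form for complete submanifolds of a ball, and Al\'\i as, Bessa and Montenegro \cite{ABM} carried it over to cylinders.

We fix the notation. Throughout, $M^m$, $N^{n-\ell}$ and $Q^\ell$ are complete connected Riemannian manifolds, $m<n$, and $\varphi\colon M\to N\times Q$ is an isometric immersion with second fundamental form $\alpha$. If $\ell=0$, then $Q$ is a point. We write $s_M$ for the scalar curvature, $\varrho_M$ for the distance to a reference point of $M$, and $K_\varphi=K_M-K_{N\times Q}$ for the extrinsic curvature of planes tangent to $M$. Let $\varrho_N$ be the distance to a point $p\in N$. The ball $B_N(r)=\{\varrho_N<r\}$ is called \emph{$b$-regular} if $r<\mathrm{inj}_N(p)$, the radial sectional curvatures satisfy $K_N^{\rm rad}\le b$ on it, and $r<\pi/2\sqrt b$ in case $b>0$. As usual,
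\[
C_b(t)=
\begin{cases}
\sqrt b\cot(\sqrt b\,t)&\text{if } b>0,\\
1/t&\text{if } b=0,\\
\sqrt{-b}\coth(\sqrt{-b}\,t)&\text{if } b<0.
\end{cases}
\]

\begin{theorem}[Al\'\i as-Bessa-Montenegro, \cite{ABM}]\label{thmABM}
Let $Q=\R^\ell$, $n+\ell\le 2m-1$, and $\varphi(M)\subset B_N(r)\times\R^\ell$ for a $b$-regular ball $B_N(r)$. Suppose that one of the following holds.
\begin{itemize}
\item[(i)] $s_M\ge -B^2\varrho_M^2\prod_{j=1}^k(\log^{(j)}\varrho_M)^2$ outside a compact set, for some $B$ and $k$, where $\log^{(j)}$ is the iterated logarithm.
\item[(ii)] $\varphi$ is proper, and $\|\alpha\|\le\sigma(t)$ over the sphere of radius $t$ of $\R^\ell$, where $\sigma>0$ and $\int_0^\infty 1/\sigma=+\infty$.
\end{itemize}
Then
\begin{equation}\label{eqJK}
\sup_M K_M\ge C_b^2(r)+\inf_{B_N(r)}K_N .
\end{equation}
\end{theorem}

Both items have since been improved. Lima and Pessoa \cite{LP} removed the bound on $\alpha$ from (ii). Bessa, Lima and Pessoa \cite{BLP} treated proper immersions into regions that widen sublogarithmically, allowing factors $Q$ with radial curvature bounded below. By later versions of the Omori-Yau maximum principle (see \cite{PRS}, \cite{Bo}, \cite{LP} and \cite[Section 2]{CFM}), item (i) can be relaxed to
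\begin{equation}\label{eqG}
s_M\ge -G^2(\varrho_M)\quad\text{outside a compact set},
\end{equation}
with $G$ positive and nondecreasing and $\int_0^\infty 1/G=+\infty$. Canevari, Freitas and Manfio \cite{CFM} obtained more planes of large curvature when the codimension is lower. In each of these results the hypotheses concern the whole of $M$, and the conclusion does not say where the curvature is found.

Here we show that the estimate is local, and that it holds under a weaker hypothesis. Call a set $A\subset M$ \emph{tame} if there is a bounded Lipschitz function $h\colon[0,\infty)\to[0,\infty)$ such that
\begin{equation}\label{eqtame}
\int_0^\infty h=+\infty\qquad\text{and}\qquad \inf_A\, h^2(\varrho_M)\,s_M>-\infty .
\end{equation}
The function $h$ need not be monotone, and nothing is required where it vanishes. Call $\varphi$ \emph{locally tame} if every point of $N\times Q$ has an open neighborhood $U$ such that each connected component of $\varphi^{-1}(U)$ is tame, with $h$ depending on the component. Each of the following conditions makes $\varphi$ locally tame.
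\begin{itemize}
\item $\varphi$ is proper or, more generally, $s_M$ is bounded below on the preimage of each compact set. Take $h=1$. By the Gauss equation, this covers the bound on $\alpha$ in (ii) for any locally bounded $\sigma$, without properness.
\item \eqref{eqG} holds with $G$ as above. Take $h(t)=\int_t^{t+1}1/G$.
\item $s_M$ is bounded below on a union of shells $\{t_j\le\varrho_M\le t_j+1\}$ with $t_j\to\infty$, however sparse. Take for $h$ a sum of tent functions.
\end{itemize}

Given a $b$-regular ball $B_N(r)$ and $0<\lambda\le C_b(r)$, set
\begin{equation}\label{eqPhi}
\Phi_\lambda(t)=\int_0^t\frac{\lambda\,ds}{\sqrt{C_b^2(s)-\lambda^2}},\qquad 0\le t\le r .
\end{equation}
Since $C_b'<0$, the integral is finite even when $\lambda=C_b(r)$. Our main result is the following.

\begin{theorem}\label{thmMain}
Let $n+\ell\le 2m-1$, let $B_N(r)$ be $b$-regular, and let $0<\lambda\le C_b(r)$ and $L=\Phi_\lambda(r)$. Given $x_0\in M$ with $\varphi(x_0)=(z_0,y_0)$, let $\Omega$ be the connected component of $\varphi^{-1}(N\times B_Q(y_0,L))$ containing $x_0$. Assume that
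\begin{itemize}
\item[(a)] $\varphi(\Omega)\subset B_N(r)\times Q$, and
\item[(b)] every point of $N\times B_Q(y_0,L)$ has an open neighborhood $U$ such that each connected component of $\Omega\cap\varphi^{-1}(U)$ is tame.
\end{itemize}
Then
\begin{equation}\label{eqMain}
\sup_\Omega K_\varphi\ge\lambda^2\qquad\text{and}\qquad \sup_\Omega K_M\ge\lambda^2+\inf_{B_N(r)}K_N .
\end{equation}
\end{theorem}

Condition (b) holds if $\varphi$ is locally tame or $\Omega$ is relatively compact. No assumption is made on the curvature of $Q$. The choice $\lambda=C_b(r)$ gives the full constant of \eqref{eqJK}, and the corresponding radius is
\[
L_b(r)=\Phi_{C_b(r)}(r)=
\begin{cases}
\cos r\,\artanh(\sin r)&\text{if } b=1,\\
r&\text{if } b=0,\\
\cosh r\,\arctan(\sinh r)&\text{if } b=-1.
\end{cases}
\]

\begin{remark}\label{remSharp}
If $\ell\ge1$ and $\lambda^2+b>0$, in particular if $\lambda=C_b(r)$, the radius $\Phi_\lambda(r)$ cannot be decreased, in any admissible dimensions. Given $0<L<\Phi_\lambda(r)$, choose $0<\mu<\lambda$ with $\mu^2+b>0$ and $\Phi_\mu(r)>L$. Let $N$ be the simply connected space form of curvature $b$, and let $N'\ni p$ be a complete totally geodesic submanifold of dimension $m-\ell+1$. Take the graph in $N'\times\R$ of a smooth function that equals $\Phi_\mu(\varrho_N)$ for $\varrho_N\le r$ and exceeds $L$ elsewhere. Let $M\subset N\times\R^\ell$ be its product with $\R^{\ell-1}$.

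Then $M$ is properly embedded, and its part $\Omega$ over $\{|y|<L\}$ lies in $B_N(r)\times\R^\ell$. Write the metric of $N'$ as $dt^2+S^2(t)d\theta^2$. For $t\le r$, the arc length $s$ of a meridian of the graph satisfies
\[
(dS/ds)^2=S'^2/(1+\Phi_\mu'^2)=S'^2-\mu^2S^2=1-(\mu^2+b)S^2 .
\]
So the graph has constant curvature there, and $\sup_\Omega K_M=\mu^2+b<\lambda^2+b$. These rotational hypersurfaces are well known, see \cite{MT}, and they are the models for our barriers.
\end{remark}

The first consequence contains Theorem \ref{thmABM}, its proper version in \cite{LP} and \cite{BLP}, and its version under \eqref{eqG}.

\begin{corollary}\label{corGlobal}
Let $n+\ell\le2m-1$ and let $\varphi$ be locally tame, with $\varphi(M)\subset B_N(r)\times Q$ for a $b$-regular ball. Then \eqref{eqJK} holds. It still holds if the supremum is taken only over $\varphi^{-1}(N\times B_Q(y_0,L_b(r)))$, for any $y_0$ in the projection of $\varphi(M)$ to $Q$.
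\end{corollary}

For $b=0$ we have $\Phi_\lambda(r)=(1-\sqrt{1-\lambda^2r^2})/\lambda$. Solving for $\lambda$ gives the best estimate in a short cylinder.

\begin{corollary}
Let $\varphi\colon M^m\to\R^{n-\ell}\times\R^\ell$ be locally tame, with $n+\ell\le2m-1$, and let $0<L\le r$. Suppose that $\varphi(M)$ meets $\R^{n-\ell}\times\{0\}$, and that $|z|<r$ whenever $(z,y)\in\varphi(M)$ and $|y|<L$. Then
\[
\sup_{\{|y|<L\}}K_M\ge\Big(\frac{2L}{r^2+L^2}\Big)^2 .
\]
\end{corollary}

For $b<0$, the regions of \cite{BLP} can be widened to cones. In particular, the bound $|b|+\inf K_N$ obtained there holds under any sublinear widening.

\begin{corollary}
Let $p$ be a pole of $N$ with $K_N^{\rm rad}\le b<0$, let $n+\ell\le2m-1$, and let $\varphi$ be locally tame. If $\varrho_N(z)\le a\dist_Q(y_0,y)+c$ for all $(z,y)\in\varphi(M)$, where $y_0\in Q$ and $a,c\ge0$ are fixed, then
\[
\sup_MK_M\ge\frac{|b|}{1+a^2}+\inf_NK_N .
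\]
\end{corollary}

Indeed, after increasing $c$ we may take $y_0$ in the projection of $\varphi(M)$. If $\lambda^2<|b|/(1+a^2)$, then $\Phi_\lambda(r)\le\kappa r$ with $\kappa=\lambda/\sqrt{|b|-\lambda^2}$ and $a\kappa<1$. Hence (a) holds for large $r$.

\medskip

Some hypothesis besides completeness is needed. Rozendorn \cite{Ro} and Nadirashvili \cite{Na} constructed complete bounded surfaces of nonpositive curvature in $\R^3$. It is also known that the Omori-Yau principle can fail on abstract manifolds once $1/G$ is integrable, see \cite{Bo}. Neither fact tells at which decay rate the estimate \eqref{eqJK} itself breaks down. Our second theorem answers this.

\begin{theorem}\label{thmEx}
Let $n+\ell\le2m-1$ and $2(n-m)\ge m-\ell$, and let $r,\varepsilon>0$. There is a complete smooth immersed submanifold $M^m$ of $B_{\R^{n-\ell}}(r)\times\R^\ell$ with $K_M\le\varepsilon$. It can be chosen to have either one of the following properties.
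\begin{itemize}
\item[(i)] Outside a compact set $\|\alpha\|\le G(\varrho_M)$, and hence $s_M\ge-G^2(\varrho_M)$, where $G$ is any prescribed positive nondecreasing function with $\int_0^\infty1/G<+\infty$.
\item[(ii)] $M$ is the Riemannian product of $\R^\ell$ and a manifold of finite volume.
\end{itemize}
\end{theorem}

\begin{corollary}\label{corIff}
Let $m,n,\ell$ be as in Theorem \ref{thmEx}, and let $G$ be positive and nondecreasing. The estimate $\sup K_M\ge1/r^2$ holds for all complete $m$-submanifolds of $B_{\R^{n-\ell}}(r)\times\R^\ell$ satisfying \eqref{eqG} if and only if $\int_0^\infty1/G=+\infty$.
\end{corollary}

For every $m\ge\ell+2$ this range includes the largest admissible codimension, $n+\ell=2m-1$. Thus, for example, the exponent of the last logarithm in Theorem \ref{thmABM}(i) cannot be increased at all. The manifolds in Theorem \ref{thmEx}(ii) have polynomial volume growth, so they are stochastically complete \cite{Gr}. Stochastic completeness suffices for the analogous mean curvature estimate \cite{PRS}, but we see that it does not suffice for \eqref{eqJK}.

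\begin{remark}
When $2(n-m)<m-\ell$, Theorem \ref{thmMain} and Remark \ref{remSharp} apply, but we do not know whether (b) can be dropped. The products used for Theorem \ref{thmEx} are not available in that range.
\end{remark}

\section{Preliminaries}

If $F$ is a smooth function on an open subset of $N\times Q$ and $f=F\circ\varphi$, the Gauss formula gives
\begin{equation}\label{eqComp}
\Hess f(X,X)=\Hess F(X,X)+\langle\grad F,\alpha(X,X)\rangle .
\end{equation}

We use the Hessian Comparison Theorem in both directions. Let $\varrho$ be the distance from a point, and let $x$ be another point, outside its cut locus, with $\varrho(x)<\pi/2\sqrt b$ if $b>0$. If the radial curvatures along the minimizing geodesic to $x$ are at most $b$, then
\[
\Hess\varrho\ge C_b(\varrho)\big(\langle\,,\rangle-d\varrho\otimes d\varrho\big)\quad\text{at } x.
\]
If they are at least $b$, the opposite inequality holds.

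Otsuki's Lemma \cite[p.~28]{KN} concerns a symmetric bilinear map $\beta\colon\R^k\times\R^k\to\R^q$, $q<k$, with $\beta(X,X)\ne0$ for all $X\neq0$. It provides linearly independent $X,Y$ with $\beta(X,X)=\beta(Y,Y)$ and $\beta(X,Y)=0$. As in \cite{JK} and \cite{ABM}, it enters through the following consequence.

\begin{lemma}\label{lemOtsuki}
Let $V\subset T_xM$ be a subspace with $\dim V>n-m$ on which $|\alpha(X,X)|\ge\kappa|X|^2$, where $\kappa>0$. Then $V$ contains a plane with $K_\varphi\ge\kappa^2$.
\end{lemma}

\begin{proof}
For the vectors $X,Y\in V$ given by Otsuki's Lemma, the Gauss equation reads
$K_\varphi(X,Y)\,|X\wedge Y|^2=|\alpha(X,X)|\,|\alpha(Y,Y)|\ge\kappa^2|X|^2|Y|^2$.
\end{proof}

Our analytic tool is an Omori-Yau principle on open subsets. Its proof follows the usual scheme of penalization and Calabi's trick, see \cite{PRS}. The difference is that comparison is applied only on a short final segment of a minimizing geodesic, so the curvature along the rest of the geodesic plays no role.

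\begin{lemma}\label{lemOY}
Let $D\subset M$ be open. Suppose that $h^2(\varrho_M)K_M$ is bounded below on $D$, where $h\ge0$ is bounded and Lipschitz and $\int_0^\infty h=+\infty$. Let $f\in C^2(D)$ be bounded above. Suppose that there are $a<\sup_Df$ and $\delta>0$ such that $B_M(x,\delta)\subset D$ for every $x$ in $A=\{x\in D: f(x)\ge a\}$. Then for every $\varepsilon>0$ there is a point of $D$ at which
\[
|\grad f|\le\varepsilon\qquad\text{and}\qquad\Hess f\le\varepsilon\langle\,,\rangle .
\]
\end{lemma}

\begin{proof}
Multiply $h$ by a small constant, and then replace it by $\min\{h(t),t/2\}$. In this way we may assume that $h$ is $\frac12$-Lipschitz, $h<\delta$, $h(t)\le t/2$, and $h^2(\varrho_M)K_M\ge-1$ on $D$. The function $\Psi(t)=\int_0^th$ is nondecreasing, tends to $+\infty$, and satisfies
\begin{equation}\label{eqTaylor}
\Psi(t')\le\Psi(t)+h(t)(t'-t)+\tfrac14(t'-t)^2\qquad\text{for all } t,t'\ge0 .
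\end{equation}

The set $A$ is closed in $M$, and $M$ is complete. So for $\eta>0$ the function $f-\eta\Psi(\varrho_M)$ attains its maximum over $A$ at some point $x$. Fix $x'\in D$ with $f(x')>a$. For small $\eta$ we have $f(x)\ge f(x')-\eta\Psi(\varrho_M(x'))>a$, so $x$ is interior to $A$. Put $t=\varrho_M(x)$ and $\tau=h(t)$. It suffices to find a smooth function $w\ge\Psi(\varrho_M)$ near $x$ with
\[
w(x)=\Psi(t),\qquad|\grad w(x)|\le\delta,\qquad\Hess w(x)\le4\langle\,,\rangle .
\]
Indeed, $f-\eta w$ then has a local maximum at $x$, and we take $\eta$ small.

If $\tau=0$, then $w=\Psi(t)+\frac14\dist^2(x,\cdot)$ works, by \eqref{eqTaylor}.

If $\tau>0$, let $\gamma\colon[0,t]\to M$ be a minimizing geodesic from the reference point to $x$, and set $\tilde\varrho=t-\tau+\dist(\gamma(t-\tau),\cdot)$. Then $\tilde\varrho\ge\varrho_M$, with equality at $x$. Since $t-\tau>0$, the point $x$ is not in the cut locus of $\gamma(t-\tau)$, so $\tilde\varrho$ is smooth near $x$. The segment $\gamma([t-\tau,t])$ lies in $D$ because $\tau<\delta$. Along it $h(\varrho_M)\ge\tau/2$, and hence $K_M\ge-4/\tau^2$. By comparison,
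\[
\Hess\tilde\varrho(x)\le\frac{2\coth2}{\tau}\langle\,,\rangle\le\frac3\tau\langle\,,\rangle .
\]
By \eqref{eqTaylor} and the monotonicity of $\Psi$, the function $w=\Psi(t)+\tau(\tilde\varrho-t)+\frac14(\tilde\varrho-t)^2$ has the required properties.
\end{proof}

\section{Proof of Theorem \ref{thmMain}}

The closure $Z$ of $\varphi(\Omega)$ is compact, so the ambient curvature is bounded on it. We may therefore assume that $\sup_\Omega K_M<+\infty$, since otherwise both inequalities in \eqref{eqMain} are trivial. As $s_M$ is a sum of sectional curvatures, \eqref{eqtame} then implies that $h^2(\varrho_M)K_M$ is bounded below on each tame subset of $\Omega$.

Fix $0<\mu<\lambda$. It is enough to prove \eqref{eqMain} with $\mu$ in place of $\lambda$. As in \cite{LP} and \cite{BLP}, we subtract a function on $Q$ from a radial function on $N$. In those papers the subtracted term is multiplied by a factor tending to zero. Here it keeps slope one, and the radial function is chosen to compensate for this exactly.

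\subsection{The barrier}
The function $T=1/C_b$ extends to a smooth odd function with $T'=1+bT^2$, and $\mu T<1$ on $[0,r]$. Put $W=(1-\mu^2T^2)^{-1/2}\ge1$ and $\Phi=\Phi_\mu$. Then $\Phi'=\mu TW$ and $\Phi''=\mu T'W^3$, which gives
\begin{equation}\label{eqODE}
1+\Phi'^2=W^2,\qquad C_b\Phi'=\mu W,\qquad \Phi''=\mu W\Big(1+\frac{\mu^2+b}{\mu^2}\,\Phi'^2\Big).
\end{equation}
Since $\Phi$ extends to a smooth even function near $[-r,r]$, the function $u=\Phi(\varrho_N)$ is smooth near the closure of $B_N(r)$. By \eqref{eqODE} and Hessian comparison, every unit vector $X$ tangent to $B_N(r)$ satisfies
\begin{equation}\label{eqHessu}
\Hess u(X,X)\ge\mu W\Big(1+\frac{\mu^2+b}{\mu^2}\,du(X)^2\Big).
\end{equation}
Here $W$ is evaluated at $\varrho_N$, and at $p$ the inequality holds by continuity.

Let $\delta_0=(L-\Phi(r))/3$, which is positive. A $1$-Lipschitz function on a Riemannian manifold is a uniform limit of smooth functions whose Lipschitz constants exceed $1$ by arbitrarily little \cite{GW}. Dividing by a constant close to $1$, we obtain $\psi\in C^\infty(Q)$ with $|\grad\psi|\le1$ and $|\psi-\dist_Q(y_0,\cdot)|\le\delta_0$ on the closure of $B_Q(y_0,L)$. Define
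\[
F(z,y)=u(z)-\psi(y).
\]
By \eqref{eqODE},
\begin{equation}\label{eqGradF}
|\grad F|\le W .
\end{equation}
We have $F(\varphi(x_0))\ge-\delta_0$, whereas $F\le\Phi(r)-L+\delta_0=-2\delta_0$ at the points of $Z$ with $\dist_Q(y_0,y)=L$. Hence $F|_Z$ attains its maximum at a point $q\in N\times B_Q(y_0,L)$.

\subsection{Localization}
Let $U$ be a neighborhood of $q$ as in (b). Subsets of tame sets are tame, so we may shrink $U$ and assume that $U\subset N\times B_Q(y_0,L)$. Each component of $\Omega\cap\varphi^{-1}(U)$ is then a component of $\varphi^{-1}(U)$. Choose $\delta>0$ such that the ambient ball $B(q,2\delta)$ lies in $U$. Choose also a smooth function $\chi\ge0$ on $N\times Q$ that vanishes exactly at $q$.

For $0<\varepsilon<1$, the function $F_\varepsilon=F-\varepsilon\chi$ has $q$ as its only maximum point on $Z$. By compactness, there is $a<F(q)$ with
\[
Z\cap\{F_\varepsilon\ge a\}\subset B(q,\delta).
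\]
Let $f=F_\varepsilon\circ\varphi$ on $\Omega$. Since $q\in Z$, some point of $\Omega$ has $f>a$. Let $D$ be the component of $\Omega\cap\varphi^{-1}(U)$ containing that point. If $x\in D$ and $f(x)\ge a$, then $\varphi$ maps the connected set $B_M(x,\delta)$ into $B(q,2\delta)\subset U$, and therefore $B_M(x,\delta)\subset D$. As $D$ is tame, Lemma \ref{lemOY} gives $x_\varepsilon\in\Omega$ with
\begin{equation}\label{eqOY}
|\grad f(x_\varepsilon)|\le\varepsilon,\qquad\Hess f(x_\varepsilon)\le\varepsilon\langle\,,\rangle .
\end{equation}

\subsection{The curvature estimate}
Let $V\subset T_{x_\varepsilon}M$ be the space of vectors whose component along $Q$ is zero. Then $\dim V\ge m-\ell>n-m$. Take a unit vector $X\in V$, and let $C$ denote constants independent of $\varepsilon$ and $X$.

The first two derivatives of $\chi$ are bounded on $Z$, and $\psi$ contributes neither to $dF(X)$ nor to $\Hess F(X,X)$. So \eqref{eqOY} gives $|du(X)|\le C\varepsilon$. Since $W$ is bounded on $[0,r]$, \eqref{eqHessu} then gives $\Hess F_\varepsilon(X,X)\ge\mu W-C\varepsilon$. Combining this with \eqref{eqComp}, \eqref{eqGradF} and \eqref{eqOY}, we find
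\[
\varepsilon\ge\mu W-C\varepsilon-(W+C\varepsilon)\,|\alpha(X,X)| .
\]
Because $W\ge1$, it follows for small $\varepsilon$ that
\[
|\alpha(X,X)|\ge\kappa_\varepsilon:=\frac{\mu-C\varepsilon}{1+C\varepsilon}>0 .
\]
By Lemma \ref{lemOtsuki}, some plane $\Pi\subset V$ has $K_\varphi(\Pi)\ge\kappa_\varepsilon^2$. This plane is tangent to the factor $N$ at a point of $B_N(r)$, so
\[
K_M(\Pi)\ge\kappa_\varepsilon^2+\inf_{B_N(r)}K_N .
\]
Letting $\varepsilon\to0$, and then $\mu\to\lambda$, proves \eqref{eqMain}.\qed

\section{Proof of Theorem \ref{thmEx}}

We construct surfaces in $\R^3$ and take products at the end. The idea of assembling a bounded surface from saddle pieces along an infinite tree is Rozendorn's \cite{Ro}. Keeping it bounded by steps orthogonal to the position vector is the device familiar from \cite{Na}. What is needed in addition is a supply of pieces with uniformly bounded geometry, and a choice of scales that loses nothing against $G$.

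\subsection{Forks and reducers}
By a \emph{piece} we mean a compact connected smooth immersed surface in $\R^3$ bounded by round circles, each of which has a collar that is a right circular cylinder. One circle is the \emph{input}, and the others are the \emph{outputs}. The input has radius $1$, and its collar has length $1$. The \emph{direction} of an output is the unit vector along its axis that points away from its collar.

\begin{lemma}\label{lemPieces}
There are constants $\Lambda,C_1>0$ such that, for all $\eta>0$ and $\kappa\in(0,1)$, the following pieces exist, with Gaussian curvature $K\le\eta$.
\begin{itemize}
\item[(1)] A \emph{fork}, with two outputs of radius $1$. For some orthonormal vectors $e,v$, its input has center $-\Lambda e$ and its input collar extends from there in the direction $e$. Its outputs have directions $e_\pm=\frac12e\pm\frac{\sqrt3}2v$ and centers $\Lambda e_\pm$.
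\item[(2)] A \emph{$\kappa$-reducer}, with four outputs of radius $\kappa$.
\end{itemize}
All of them have area and extrinsic diameter at most $C_1$. The forks and the $\frac12$-reducers satisfy $\|\alpha\|\le C_1$.
\end{lemma}

\begin{proof}
Write $\R^3=\R^2\times\R$, with points $(x,z)$, and let $e,v$ be the standard basis of $\R^2$. The rays in the directions $-e,e_+,e_-$ cut $\R^2$ into three sectors of angle $2\pi/3$. Mollifying $(1-|t|)/2$ gives a smooth even concave function $\omega$ that agrees with it for $|t|\ge1/2$. On each sector let $l_1,l_2\ge0$ be the distances to the two lines that bound it, which are linear functions there, and set
\[
g=(l_1+l_2)\,\omega\Big(\frac{l_1-l_2}{l_1+l_2}\Big),\qquad g(0)=0 .
\]
The function $g$ is positively homogeneous of degree one. It is smooth, positive and concave on each open sector, and in a conical neighborhood of each ray it equals the distance to that ray. In particular $g^2$ is smooth on $\R^2\setminus\{0\}$. Hence
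\[
P_0=\{(x,z): H(x,z)=1\},\qquad H=g^2(x)+z^2,
\]
is a smooth surface away from the points $(0,\pm1)$. Outside a compact set it consists of three circular half-cylinders of radius $1$ around the rays. We cut them at a large distance $\Lambda$ from the origin.

The smooth part of $P_0$ has $K\le0$. Near a point over one of the rays it is a cylinder. At a point over an open sector, a horizontal tangent vector $X\neq0$ has $dg(X)=0$, and so $\Hess H(X,X)=2g\Hess g(X,X)\le0$. On the other hand, on the vertical half-plane through the point bounded by the $z$-axis, $H$ is a positive definite quadratic form. So $\Hess H(Y,Y)>0$ for a tangent vector $Y\neq0$ in that plane. The second fundamental form is therefore not definite.

We now smooth the two singular points. Over a small fixed disc $|x|<r_0$, the surface consists of the graphs $z=\pm(1-f)$, where $f=1-\sqrt{1-g^2}$. For $x\neq0$ we have $\det D^2f\le0$ and, by the homogeneity of $g$, $|D^jf|\le C|x|^{2-j}$ for $j\le2$. Fix a smooth $\zeta\colon\R\to[0,1]$ that equals $0$ on $(-\infty,-2]$ and $1$ on $[-1,\infty)$. For $0<\theta<1$ let $\chi(x)=\zeta(\theta\log(|x|/r_0))$. Then $|x||D\chi|+|x|^2|D^2\chi|\le C\theta$, and hence
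\[
|D^2(\chi f)-\chi D^2f|\le C\theta,\qquad\det D^2(\chi f)\le C\theta .
\]
Replacing $f$ by $\chi f$ gives a smooth surface $P_\theta$ with $K\le C\theta$. Its area, diameter and second fundamental form are bounded independently of $\theta$. For small $\theta$ this is the fork.

For the reducer, choose $t\in(0,1)$ with $2t/\sqrt{t^2+3}=\kappa$, and consider the linear maps
\[
A_1=\diag(t,1,1),\qquad A_2=\diag(t,1,\kappa).
\]
In $\R^2$, both send the strip of half-width $1$ around $\R e_\pm$ to a strip of half-width $t/|A_1e_\pm|=\kappa$. The orthogonal cross-sections of the ends thus have the following horizontal and vertical semi-axes:
\[
\begin{array}{c|cc}
&\text{input}&\text{outputs}\\ \hline
A_1P_\theta&(1,1)&(\kappa,1)\\
A_2P_\theta&(1,\kappa)&(\kappa,\kappa)
\end{array}
\]
Prolong each end by a length between $1$ and $3$, so that it terminates in an orthogonal cross-section. The outputs of $A_1P_\theta$ are congruent to the input of $A_2P_\theta$. We can therefore attach a congruent copy of $A_2P_\theta$ smoothly to each of them, and this gives a piece with four round outputs of radius $\kappa$.

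The maps $A_i$ do not increase lengths, so the area and the diameter are bounded independently of $\kappa$ and $\theta$. A linear isomorphism multiplies the second fundamental form of a surface by a positive function. This function and the distortion of the metric are bounded in terms of the map alone. Hence $\|\alpha\|\le C(\kappa)$ and $K\le C(\kappa)\theta$, and it remains to take $\theta$ small.
\end{proof}

Suppose that a surface has a free boundary circle with a cylindrical collar, of radius $d$, center $c$ and direction $e$. We can attach to it any piece scaled by $d$, and rotate that piece freely about the axis. \emph{A fork is always attached so that $v\perp c$.} Its outputs then have directions $e'=\frac12e\pm\frac{\sqrt3}2v$ and centers $c'=c+\Lambda d(e+e')$. It follows that
\begin{equation}\label{eqHalf}
\langle c',e'\rangle=\tfrac12\langle c,e\rangle+\tfrac32\Lambda d .
\end{equation}
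Associate to each free circle the point $w=c+3\Lambda d\,e$. Across a fork we have $w'=w\pm2\sqrt3\,\Lambda d\,v$ with $v\perp w$, so that
\begin{equation}\label{eqPyth}
|w'|^2=|w|^2+12\Lambda^2d^2 .
\end{equation}
Across a reducer we use only
\begin{equation}\label{eqRed}
|w'|\le|w|+(C_1+6\Lambda)d .
\end{equation}
A piece to be scaled by $d$ is always chosen with $\eta=\varepsilon d^2$. All the surfaces below then have $K\le\varepsilon$, and no other estimate depends on $\varepsilon$.

\subsection{The surface for item (i)}
Given $d_0>0$ and $t_0=0$, define
\[
t_{k+1}=t_k+d_k,\qquad
d_{k+1}=\begin{cases}d_k/2&\text{if } d_k\,G(t_{k+1})\ge2C_1,\\ d_k&\text{otherwise.}\end{cases}
\]
Then $t_k\to\infty$. Otherwise $d_k\to0$ while $G(t_k)$ stays bounded, so $d_k$ would be eventually constant, which is absurd. Since $G$ is unbounded, a halving occurs at some step, and from then on
\begin{equation}\label{eqScale}
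d_k\,G(t_k)\ge C_1 .
\end{equation}
The sum of $d_k$ over the halving steps is at most $2d_0$. At any other step, $d_k\le\min\{d_0,2C_1/G(t)\}$ for all $t\in[t_k,t_{k+1}]$, and this interval has length $d_k$. Therefore
\begin{equation}\label{eqSquares}
\sum_kd_k^2\le2d_0^2+\int_0^\infty\min\Big\{d_0,\frac{2C_1}{G(t)}\Big\}\,dt .
\end{equation}
Since $1/G$ is integrable, the right-hand side tends to $0$ with $d_0$, by dominated convergence.

Start with a circular cylinder of radius and length $d_0$, centered at the origin, and take the reference point on it. At step $k\ge0$ there are finitely many free circles, all of radius $d_k$. Attach to each of them a fork if $d_{k+1}=d_k$, and a $\frac12$-reducer otherwise, scaled by $d_k$. The result of all these steps is a connected smooth immersed surface $\Sigma$ without boundary.

A path from the reference point to a piece of step $k$ crosses an input collar of each earlier step. So $\varrho_\Sigma\ge t_k$ on that piece. Bounded sets of $\Sigma$ thus meet only finitely many pieces, and $\Sigma$ is complete. By \eqref{eqScale}, for large $k$ the pieces of step $k$ satisfy
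\[
\|\alpha\|\le C_1/d_k\le G(t_k)\le G(\varrho_\Sigma).
\]

Finally, we use \eqref{eqPyth} and \eqref{eqRed} inductively, together with the inequality $(a+\sqrt{s})^2+s'\le(a+\sqrt{s+s'})^2$ for $a,s,s'\ge0$. This shows that every free circle satisfies
\[
|w|\le(1+3\Lambda)d_0+2(C_1+6\Lambda)d_0+\Big(12\Lambda^2\sum_kd_k^2\Big)^{1/2}.
\]
The piece attached to that circle lies within distance $(C_1+3\Lambda)d_0$ of $w$. By \eqref{eqSquares}, $\Sigma$ lies in any prescribed ball about the origin once $d_0$ is small.

\subsection{The surface for item (ii)}
Put $n_1=2$, $n_{k+1}=2^{k+2}n_k$ and $d_k=2^{-k}/n_k$. Start with a cylinder of radius and length $d_1$, centered at the origin. At step $k\ge1$ there are $n_k$ free circles of radius $d_k$. Attach to each a $(d_{k+1}/d_k)$-reducer, then $k$ successive generations of forks, and then a straight cylinder of length $1/k$ at each of the $n_{k+1}$ resulting circles.

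The surface $\Sigma$ obtained in this way is complete, since $\sum1/k=+\infty$. Its area is finite, since step $k$ adds at most
\[
C_1n_kd_k^2+C_1n_{k+1}d_{k+1}^2+2\pi n_{k+1}d_{k+1}\le C2^{-k}.
\]
Let $R_k$ be the maximum of $1$ and of the norms of the centers of the free circles before step $k$. After the reducers and the forks of that step, each center satisfies $|c|\le R_k+C2^{-k}$. Applying \eqref{eqHalf} $k$ times gives also $\langle c,e\rangle\le C2^{-k}R_k$. The cylinder moves $c$ to $c+e/k$, and hence
\[
R_{k+1}^2\le R_k^2\,\big(1+C2^{-k}+k^{-2}\big).
\]
So $\Sigma$ lies in a ball whose radius does not depend on $\varepsilon$. A homothety takes it into any prescribed ball, and the bound $K\le\varepsilon$ is restored by starting with a smaller $\varepsilon$.

\subsection{Higher dimensions}
By hypothesis, $j=2m-n-\ell\ge1$ and $i=2n+\ell-3m\ge0$. These integers satisfy $2j+i=m-\ell$ and $3j+2i=n-\ell$. Consider the product immersion
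\[
M=\Sigma^j\times(\mathbb S^1)^i\times\R^\ell\longrightarrow(\R^3)^j\times(\R^2)^i\times\R^\ell=\R^{n-\ell}\times\R^\ell ,
\]
where $\Sigma$ and the circles lie in balls of radius $r/m$ about the origin. Then $M$ is complete and its image lies in $B_{\R^{n-\ell}}(r)\times\R^\ell$. Moreover $K_M\le\varepsilon$, since a positive upper bound for the sectional curvature passes to Riemannian products. Taking $\Sigma$ of finite area gives (ii).

For (i), construct $\Sigma$ with $G/m$ in place of $G$. The distance in each factor is at most $\varrho_M$, so
\[
\|\alpha\|^2\le\frac{j}{m^2}\,G^2(\varrho_M)+C\quad\text{on } M.
\]
As $G(t)\to\infty$, this is at most $G^2(\varrho_M)$ outside a compact set. The Gauss equation gives $s_M=|\operatorname{tr}\alpha|^2-\|\alpha\|^2\ge-\|\alpha\|^2$, which completes the proof of Theorem \ref{thmEx}.\qed

\medskip
Corollary \ref{corIff} follows from Corollary \ref{corGlobal} and from Theorem \ref{thmEx}(i) with $\varepsilon<1/r^2$.

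\end{document}
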